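\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{stand}[thm]{Standing Hypothesis}
\newtheorem{qs}[thm]{Questions}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\overline H}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Hecke pairs, Sylow subgroups, and a closing lemma]
{Hecke pairs, Sylow subgroups,\\ and a closing lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hecke pairs with a locally pro-$q$ Schlichting completion are studied by
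methods from finite group theory. If compact open subgroups have compact
normalizers and some open pro-$q$ subgroup is maximal, then the completion
satisfies the theorems of Sylow and Alperin, has no infinite discrete
quotient, and, unless it is compact, has no dense conjugacy class. For
Hecke pairs of tree lattices this gives a theorem of Burnside type: there
is an infinite $q$-subgroup only if there is a locally finite one. We also
prove a closing lemma, by which a single finite quotient controls all
powers of an element, and deduce that the scale is locally constant, under
a finite generation condition, as the group itself varies.
\end{abstract}

\maketitle

\section*{Introduction}

Hecke pairs came to the attention of operator algebraists through the work
of Bost and Connes \cite{bc}. Building on \cite{tz}, Kaliszewski, Landstad
and Quigg \cite{klq} reduced many questions about a Hecke pair
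$(\Gamma,H)$ to questions about its \emph{Schlichting completion}, a
totally disconnected locally compact group $G$. Their sharpest results
concern directed pairs, and pairs in which $H$ is normal in a normal
subgroup. Their last two examples, $\PSL(2,\Q_q)$ with a maximal compact
subgroup and with an Iwahori subgroup, are of neither kind, and there the
completion is understood only because it is an algebraic group.

Very little is known about a completion which is simple but not algebraic.
It is an open problem whether a non-discrete, compactly generated,
topologically simple group must contain an element $x$ for which the number
$L(x^n)$ of cosets in the double coset of $x^n$ is unbounded
\cite[Problem~4.1]{wil}. It is even unknown whether such a group can have a
dense conjugacy class \cite[Section~5]{cm-list}. The best published result,
due to Caprace, Reid and Willis \cite{crw}, requires a non-trivial
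centralizer lattice. A related problem for tree lattices is the conjecture
of Godin and Klimann \cite{gk} that a bireversible automaton cannot
generate an infinite torsion group.

We do not solve any of these problems in full. We solve the second for a
class of groups which includes all locally pro-$q$ groups of this kind with
the Howe--Moore property, we prove a case of the third, and we give a
finite test for the property required in the first.

Fix a prime $q$, and call a locally pro-$q$ group $G$ \emph{tame} if its
compact open subgroups have compact normalizers and it has a maximal open
pro-$q$ subgroup $S$. We show that in a tame group:
\begin{enumerate}
\item every pro-$q$ subgroup is conjugate into $S$, so that $N_G(S)$ is an
``Iwahori subgroup'', unique up to conjugacy;
\item every open subgroup has finite index in its normalizer;
\item the normalizers of open subgroups of $S$ generate $G$, and if $S$ is
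finitely generated then $L$ takes each value on only finitely many double
cosets;
\item if $G$ is not compact, it has an element of prime order other than
$q$, and no dense conjugacy class.
\end{enumerate}
When $H$ is a cocompact tree lattice and $G$ is locally pro-$q$, we show
that tameness is equivalent to the absence of infinite locally finite
$q$-subgroups in $\Gamma$, and also to the finiteness of \emph{all}
$q$-subgroups (Theorem~\ref{burnside}). Our other main result, the closing
lemma (Theorem~\ref{closing}), does not need tameness.

The arguments are short, and they have classical sources. For semisimple
$q$-adic groups (1) is a theorem of Matsumoto (see \cite[Chapter~3]{pr}),
and we claim no novelty for the induction on Sylow intersections which
proves it. Our use of that induction in (3) follows Alperin \cite{alp}.
Fusion in profinite groups is treated in \cite{ss}; the local Sylow theory
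of Reid \cite{reid} concerns Sylow subgroups of compact open subgroups, and
is a different matter. Growth of normalizers was applied to lattices in
products of trees by Caprace and Wesolek \cite{cw}. The idea of playing the
two ends of a path against each other, used in the closing lemma, goes back
to Tutte \cite{tutte}.

Conventions are fixed in Section~\ref{s:prelim}, and tame groups are
introduced in Section~\ref{s:tame}. Statements (1) and (2) are proved in
Section~\ref{s:sylow}, and (3) and (4) in Section~\ref{s:double}.
Section~\ref{s:tree} treats tree lattices, with the help of Zelmanov's
solution of the restricted Burnside problem. The closing lemma occupies
Section~\ref{s:closing}. In Section~\ref{s:ex} we give examples, several of
which show that a hypothesis cannot be dropped.

\section{Preliminaries}\label{s:prelim}

A \emph{Hecke pair} $(\Gamma,H)$ consists of a group and a subgroup such that
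\[
L(x)=L_H(x):=[H:H\cap xHx\inv]<\infty\qquad\text{for all }x\in\Gamma .
\]
Its Schlichting completion \cite[Section~3]{klq} is a totally disconnected
locally compact group $G$, with a homomorphism $\theta\colon\Gamma\to G$
having dense image, such that $\HH:=\overline{\theta(H)}$ is compact and
open and $\theta\inv(\HH)=H$. For an open subgroup $O$ of $G$ put
$\Gamma_O=\theta\inv(O)$. By density, $O\mapsto\Gamma_O$ preserves
indices, and
\begin{equation}\label{dict}
\Gamma_{N_G(O)}=N_\Gamma(\Gamma_O).
\end{equation}
In particular, $O$ is compact if and only if $\Gamma_O$ is commensurable
with $H$.

A topological group is \emph{locally pro-$q$} if it has an open pro-$q$
subgroup. Pro-$q$ subgroups are always compact, and finite generation of a
profinite group is meant topologically. We write $\Phi(P)$ for the Frattini
subgroup of a pro-$q$ group $P$; it maps onto the Frattini subgroup of any
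quotient. Left Haar measure is denoted by $\mu$.

\begin{lem}\label{basic}
Let $G$ be locally pro-$q$.
\begin{enumerate}
\item If $D$ is a proper open subgroup of a pro-$q$ group $P$, then
$N_P(D)\ne D$.
\item In a compact open subgroup $K$ of $G$, every pro-$q$ subgroup lies in
a maximal one, and these \emph{Sylow subgroups} of $K$ are open and
conjugate in $K$.
\item Every pro-$q$ subgroup of $G$ lies in an open one.
\end{enumerate}
\end{lem}

\begin{proof}
The first two statements follow from the finite case, on factoring out an
open normal pro-$q$ subgroup. For the third, let $C$ be a pro-$q$ subgroup
and $U$ an open one. The intersection $V$ of the finitely many
$C$-conjugates of $U$ is open, and $CV$ is pro-$q$.
\end{proof}

\section{Tame groups}\label{s:tame}

\begin{defn}
A locally pro-$q$ group $G$ is \emph{tame} if
\begin{enumerate}
\item[(T1)] $N_G(D)$ is compact for every compact open subgroup $D$, and
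\item[(T2)] some open pro-$q$ subgroup is not contained in a larger one.
\end{enumerate}
A subgroup as in (T2) is called a \emph{Sylow subgroup} of $G$.
\end{defn}

\begin{prop}\label{criteria}
A locally pro-$q$ group $G$ is tame in either of the following
cases\textup:
\begin{enumerate}
\item $G$ is the completion of a Hecke pair $(\Gamma,H)$ in which the
subgroups commensurable with $H$ have finite index in their normalizers and
satisfy the ascending chain condition\textup;
\item $G$ is non-discrete, compactly generated and topologically simple,
and its proper open subgroups are compact.
\end{enumerate}
\end{prop}

\begin{proof}
The first case follows from \eqref{dict} and the remarks around it. In the
second, $G$ is not compact, since an infinite profinite group is not
topologically simple. So no compact open subgroup $D$ is normal, and
$N_G(D)$ is proper, hence compact. The union of an ascending sequence of
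compact open subgroups is proper, by compact generation. It is therefore
compact, and the sequence terminates.
\end{proof}

Recall that $G$ has the \emph{Howe--Moore property} if the coefficients of
every unitary representation without invariant vectors vanish at infinity.
Applied to $\ell^2(G/O)$, this shows that open subgroups $O$ of infinite
index are compact. A topologically simple group of the above kind has no
proper open subgroup of finite index, so the Howe--Moore property implies
the last condition in Proposition~\ref{criteria}(2).

\begin{stand}
In Sections~\ref{s:sylow} and~\ref{s:double}, $G$ is a tame locally pro-$q$
group and $S$ is a Sylow subgroup of $G$.
\end{stand}

\section{Sylow subgroups}\label{s:sylow}

\begin{thm}\label{sylow}
Every pro-$q$ subgroup of $G$ lies in a conjugate of $S$. Moreover $G$ is
generated by compact subgroups, and so is unimodular.
\end{thm}

\begin{proof}
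Let $G_0$ be the subgroup generated by all compact subgroups, and let
$\mathcal S$ be the set of $G_0$-conjugates of $S$. The modular function is
trivial on $G_0$, so all members of $\mathcal S$ have the same measure. Let
$W$ be an open pro-$q$ subgroup and let $S'\in\mathcal S$. We show, by
induction on $[S':S'\cap W]$ over all such pairs, that $W$ lies in a member
of $\mathcal S$.

Put $D=S'\cap W$. If $D=W$ there is nothing to prove, and if $D=S'$ then
$W=S'$ by maximality. Otherwise $N_{S'}(D)$ and $N_W(D)$ both contain $D$
properly. The group $N=N_G(D)$ is compact, so it has a Sylow subgroup $P$
containing $N_{S'}(D)$. Since $S'\cap P$ is larger than $D$, induction
gives $S''\in\mathcal S$ containing $P$. Choose $m\in N$ with
$N_W(D)\subseteq mPm\inv$. Then $mS''m\inv\in\mathcal S$, and
\[
[mS''m\inv:mS''m\inv\cap W]
\le\frac{\mu(S)}{\mu(N_W(D))}<\frac{\mu(S)}{\mu(D)}=[S':D],
\]
so induction applies again. By Lemma~\ref{basic}(3), the first assertion
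follows.

For $x\in G$ we now have $xSx\inv=ySy\inv$ with $y\in G_0$, and hence
$x\in yN_G(S)\subseteq G_0$.
\end{proof}

\begin{rem}
For a compact open subgroup $W$ let $p_W=\mu(W)\inv\chi_W$. As in
\cite[Section~4]{klq}, the Hecke algebra of $(G,W)$ is $p_WC_c(G)p_W$. If
$W$ is pro-$q$, the theorem gives $x$ with $p_S\le xp_Wx\inv$. Thus the
Hecke algebra of $(G,S)$ is an invariant of $G$, and it is isomorphic to a
corner of the Hecke algebra of every such pair $(G,W)$.
\end{rem}

\begin{thm}\label{frattini}
Every open subgroup $O$ of $G$ is tame and has finite index in $N_G(O)$. In
particular, every discrete quotient of $G$ is finite.
\end{thm}

\begin{proof}
Clearly $O$ satisfies (T1). By Theorem~\ref{sylow} its open pro-$q$
subgroups have measures of the form $q^{-n}\mu(S)$ with $n\ge0$, so one of
them, say $P$, has largest measure. Thus $O$ is tame. If $x\in N_G(O)$ then
$xPx\inv$ is a Sylow subgroup of $O$, hence is conjugate to $P$ in $O$.
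Therefore $N_G(O)\subseteq O\,N_G(P)$, and $N_G(P)$ is compact.
\end{proof}

\begin{cor}\label{normal}
Suppose that $G$ is the completion of $(\Gamma,H)$. Then every normal
subgroup $M$ of $\Gamma$ which contains a finite-index subgroup of $H$ has
finite index in $\Gamma$.
\end{cor}

\begin{proof}
The closure $O$ of $\theta(M)$ is open and normal, so $\Gamma_O$ has finite
index. Since $O\subseteq\theta(M)\HH$, we have $\Gamma_O\subseteq MH$, and
$M$ has finite index in $MH$.
\end{proof}

\section{Double cosets}\label{s:double}

In this section $L=L_S$. By unimodularity, $L(x)=L(x\inv)$. Let $\Sigma_n$
be the union of the groups $N_G(D)$, where $D$ runs through the open
subgroups of $S$ of index at most $q^n$.

\begin{thm}\label{fusion}
If $L(x)\le q^n$, then $x$ is a product of at most $2^{n+1}-1$ elements of
$\Sigma_n$.
\end{thm}

\begin{proof}
If $L(x)=1$ then $x\in N_G(S)$. We argue by induction, assuming
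$L(x)=q^n>1$. Put $S'=x\inv Sx$ and $D=S\cap S'$, so that $D$ has index
$q^n$ in both $S$ and $S'$. Let $P$ be a Sylow subgroup of $N_G(D)$
containing $N_S(D)$. Choose $y\in G$ and $m\in N_G(D)$ such that
\[
yPy\inv\subseteq S\qquad\text{and}\qquad mN_{S'}(D)m\inv\subseteq P,
\]
and put $z=ymx\inv$. Then
\[
S\cap y\inv Sy\supseteq N_S(D)
\qquad\text{and}\qquad
S\cap z\inv Sz\supseteq xN_{S'}(D)x\inv .
\]
Hence $L(y)$ and $L(z)$ are less than $q^n$. Since $x=z\inv ym$ and
$m\in\Sigma_n$, the result follows.
\end{proof}

\begin{cor}
If $S$ is finitely generated and $K$ is any compact open subgroup of $G$,
then $L_K$ takes each value on only finitely many double cosets of $K$.
\end{cor}

\begin{proof}
$S$ has finitely many open subgroups of each index, so $\Sigma_n$ is
compact. Hence the sets on which $L$ is bounded are relatively compact. For
compact open $V\subseteq K$ the ratio $L_V/L_K$ lies between $[K:V]\inv$
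and $[K:V]$. Taking $V=K\cap S$, we see that $L_K/L$ is bounded away from
$0$.
\end{proof}

The next theorem finds in $G$ a substitute for the finite group
$\PSL(2,\F_q)$.

\begin{thm}\label{levi}
Suppose that $G$ is not compact. Then there is an open pro-$q$ subgroup $D$
such that the finite group $N_G(D)/D$ has more than one Sylow $q$-subgroup,
and any two of them intersect trivially.
\end{thm}

\begin{proof}
Since $N_G(S)\ne G$, there are distinct Sylow subgroups $S',S''$ of $G$.
Choose them so that $D=S'\cap S''$ has the largest possible measure, and
put $N=N_G(D)$. By this choice and Theorem~\ref{sylow}, a pro-$q$ subgroup
which properly contains $D$ lies in exactly one Sylow subgroup of $G$.

This applies to $N_{S'}(D)$ and $N_{S''}(D)$, which therefore do not lie in
a common Sylow subgroup of $N$. It also applies to each Sylow subgroup $P$
of $N$; if $S_P$ is the Sylow subgroup of $G$ containing it, then
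$P=N\cap S_P$. So if $P\ne P'$ then $S_P\ne S_{P'}$, whence $P\cap P'=D$.
\end{proof}

\begin{cor}\label{dense}
If $G$ is not compact, then it has an element of prime order different from
$q$, and it has no dense conjugacy class.
\end{cor}

\begin{proof}
With $D$ as above, some prime $r\ne q$ divides the order of $N_G(D)/D$. A
Sylow $r$-subgroup of the profinite group $N_G(D)$ is finite and
non-trivial, so it contains an element $y$ of order $r$. The condition
$x^{q^n}\to e$ is invariant under conjugation. It holds on the open set $D$
and fails everywhere on the open set $yD$.
\end{proof}

By Section~\ref{s:tame}, this gives a negative answer to the question of
Caprace and Monod on dense conjugacy classes for all locally pro-$q$ groups
with the Howe--Moore property. It also shows that none of these simple
groups is torsion-free.

\section{Tree lattices}\label{s:tree}

All trees are locally finite, with every valency at least $3$. By a
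\emph{lattice} on a tree $T$ we mean a discrete subgroup $H$ of $\Aut T$
with finitely many orbits of vertices. Its covolume is the rational number
\[
\vol H=\sum_{v\in H\backslash VT}\frac1{|H_v|},
\]
and $\vol H'=[H:H']\vol H$ when $H'$ has finite index in $H$ \cite{bk}. A
lattice is finitely generated. It has finitely many conjugacy classes of
finite subgroups, because each finite subgroup fixes a vertex or the
midpoint of an edge. A \emph{tree pair} is a Hecke pair $(\Gamma,H)$ in
which $\Gamma\subseteq\Aut T$ and $H$ is a lattice.

\begin{lem}\label{T1}
The completion of a tree pair satisfies \textup{(T1)}.
\end{lem}

\begin{proof}
Let $\Lambda\subseteq\Gamma$ be commensurable with $H$; it is again a
lattice. An automorphism of $T$ which centralizes $\Lambda$ fixes the
endpoints of the axes of its hyperbolic elements. These are dense in the
boundary, so the automorphism is trivial. Since $\Lambda$ is discrete and
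finitely generated, an element of its normalizer which is close to $e$
centralizes it. Thus the normalizer is discrete, and so contains $\Lambda$
with finite index. Now use \eqref{dict}.
\end{proof}

By a $q$-subgroup of $\Gamma$ we mean any subgroup whose elements all have
order a power of $q$.

\begin{thm}\label{burnside}
Let $(\Gamma,H)$ be a tree pair whose completion $G$ is locally pro-$q$.
The following are equivalent\textup:
\begin{enumerate}
\item $G$ is tame\textup;
\item $\Gamma$ has finitely many conjugacy classes of finite
$q$-subgroups\textup;
\item every $q$-subgroup of $\Gamma$ is finite\textup;
\item every locally finite $q$-subgroup of $\Gamma$ is finite.
\end{enumerate}
If they hold, then $\Gamma$ is generated by lattices commensurable with
$H$, and the normal closure of each finite-index subgroup of $H$ has finite
index in $\Gamma$.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $S$ be a Sylow subgroup of $G$ and $F$ a finite
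$q$-subgroup of $\Gamma$. By Theorem~\ref{sylow}, $\theta(F)$ is conjugate
into $S$. Since $G=S\theta(\Gamma)$, it follows that $F$ is conjugate in
$\Gamma$ into the lattice $\Gamma_S$.

(2)$\Rightarrow$(3). Let $b$ bound the orders of the finite $q$-subgroups,
and let $F$ be a finitely generated $q$-subgroup. Then $F$ has finite
exponent. A finitely generated torsion group acting on a tree fixes a
vertex or the midpoint of an edge \cite[I.6.5]{serre}, so $F$ lies in a
profinite group and is residually finite. By Zelmanov's theorem
\cite{z1,z2}, a finitely generated residually finite group of prime-power
exponent is finite. So $|F|\le b$, and hence every $q$-subgroup has order
at most $b$.

(3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(1). Suppose that $G$ is not tame. By Lemma~\ref{T1} it has
a strictly ascending sequence of open pro-$q$ subgroups $W_n$. The lattices
$\Lambda_n=\Gamma_{W_n}$ satisfy
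\[
\vol\Lambda_n=q^{-k_n}\vol\Lambda_0\qquad\text{with }k_n\to\infty .
\]
Fix a finite set $Y$ of vertices meeting every $\Lambda_0$-orbit. Each
$\vol\Lambda_n$ is a sum of terms $1/|(\Lambda_n)_v|$ with $v\in Y$, and
its $q$-adic valuation tends to $-\infty$. So for some $v\in Y$, the Sylow
$q$-subgroups of the ascending finite groups $(\Lambda_n)_v$ have unbounded
order. They can be chosen to form a chain, whose union contradicts (4).

The last assertion follows from Theorem~\ref{sylow} and
Corollary~\ref{normal}. Indeed, the lattices $\Gamma_K$, for $K$ compact
and open, generate a subgroup of $\Gamma$ which contains $H$ and has dense
image in $G$, and such a subgroup is all of $\Gamma$.
\end{proof}

\begin{thm}\label{prime}
Let $(\Gamma,H)$ be a tree pair such that $[\Gamma:H]=\infty$ and $\HH$ is
pro-$q$. If $\Gamma$ has no infinite locally finite $q$-subgroup, then some
prime $r\ne q$ divides either the numerator of $\vol H$ or the order of a
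finite subgroup of a vertex stabilizer $\Gamma_v$.
\end{thm}

\begin{proof}
The completion is tame and not compact. By Theorem~\ref{levi} it has a
compact open subgroup $K$ whose Sylow subgroups have index $m>1$. Then
$\vol\Gamma_K=q^jm\inv\vol H$ for some $j\in\Z$. Let $r$ be a prime factor
of $m$. If $r$ divides the order of no vertex stabilizer in $\Gamma_K$,
then it does not divide the denominator of $\vol\Gamma_K$, so it divides
the numerator of $\vol H$.
\end{proof}

Now let $\Delta\subseteq\Aut T'\times\Aut T$ act properly and cocompactly
on a product of two trees. Let $\Gamma$ be its projection to $\Aut T$, and
let $H$ be the projection of the stabilizer of a vertex of $T'$. Then
$(\Gamma,H)$ is a tree pair, and $\Gamma/H$ is a quotient of a
$\Delta$-orbit in $T'$. So the completion is locally pro-$q$ whenever the
closure of the projection of $\Delta$ to $\Aut T'$ is. Similarly, $\HH$ is
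pro-$q$ if the \emph{local actions} on $T'$, that is, the actions of vertex
stabilizers on the neighboring vertices, are $q$-groups.

\begin{cor}\label{product}
Suppose that $\Delta$ is transitive on the vertices of $T'\times T$, that
its local actions on both trees are $q$-groups, and that $\Gamma$ is not
discrete. Then $\Gamma$ contains an infinite locally finite $q$-group.
\end{cor}

\begin{proof}
The closure of $\Gamma_v$ in $\Aut T$ is pro-$q$, so its finite subgroups
are $q$-groups. Since $H$ is vertex-transitive, $\vol H=1/|H_v|$. Apply
Theorem~\ref{prime}.
\end{proof}

\begin{rem}
In the correspondence of Glasner and Mozes \cite{gm}, the group generated
by a bireversible automaton appears as a stabilizer $\Gamma_v$, and the
dual automaton describes the action on $T'$. Theorem~\ref{burnside} thus
proves the conjecture of Godin and Klimann for $q$-groups without infinite
locally finite subgroups, when the dual group has virtually pro-$q$
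closure.
\end{rem}

\section{Powers of an element}\label{s:closing}

We now drop the assumption of tameness. Let $U$ be an open pro-$q$ subgroup
of a locally compact group $G$, let $x\in G$, and put
\[
U_{a,b}=\bigcap_{a\le i\le b}x^iUx^{-i}.
\]
Fix $k\ge1$ and an open normal subgroup $V$ of $U$ with
$V\subseteq U_{-k,k}$. The subgroups
\[
A_n=U_{0,n}V\qquad\text{and}\qquad B_n=U_{-n,0}V
\]
decrease with $n$, and so are eventually constant. In general they may
pause for an arbitrarily long time and then drop again
(Example~\ref{ex:lamp}). The closing lemma gives a condition in the finite
group $U/V$ which ensures that a pause is final.

\begin{thm}\label{closing}
Suppose that for some $m\ge0$ we have
\begin{equation}\label{pause}
A_m=A_{m+k}=:A\qquad\text{and}\qquad B_m=B_{m+k}=:B,
\end{equation}
and that
\begin{equation}\label{phi}
\begin{aligned}
A\cap U_{1-k,0}&\subseteq\Phi(A)\,(A\cap U_{-k,0}),\\
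B\cap U_{0,k-1}&\subseteq\Phi(B)\,(B\cap U_{0,k}).
\end{aligned}
\end{equation}
Then for all $n\ge m$ we have $A_n=A$, $B_n=B$, and
\[
[U_{0,n}:U_{-1,n}]=[A:A\cap U_{-1,0}].
\]
If this index exceeds $1$, then $x$ lies in no compact subgroup.
\end{thm}

\begin{proof}
Suppose that $A_n\ne A$ or $B_n\ne B$ for some $n\ge m$, and take the least
such $n$; then $n>m+k$. The hypotheses are symmetric under
$x\mapsto x\inv$, so we may assume $B_n\ne B$. Write $V_i=x^iVx^{-i}$, and
consider
\[
Y=U_{0,n}\ \subseteq\ X=U_{1,n}\ \subseteq\ Z=U_{k,n}.
\]
Note that $Z$ normalizes both $V_k$ and $V_n$.

We first work at the left end, and show that
\begin{equation}\label{key}
X\subseteq\Phi(Z)\,Y.
\end{equation}
Since $V_k\subseteq U_{0,2k}$, we have $Z\cap V_k\subseteq Y$, so it is
enough to verify \eqref{key} modulo $V_k$. Conjugation by $x^{-k}$ carries
$V_k$ to $V$, and carries $Z$, $X$ and $Y$ to
\[
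U_{0,n-k},\qquad U_{0,n-k}\cap U_{1-k,0}
\qquad\text{and}\qquad U_{0,n-k}\cap U_{-k,0}.
\]
We have $A_{n-k}=A$, by the choice of $n$. As $V\subseteq U_{-k,0}$, the
products of these three groups with $V$ are $A$, $A\cap U_{1-k,0}$ and
$A\cap U_{-k,0}$. So \eqref{key} follows from the first line of
\eqref{phi}.

Now we pass to the right end, writing bars for images modulo $V_n$. After
conjugation by $x^{-n}$, the groups $\bar Z$, $\bar X$ and $\bar Y$ become
$B_{n-k}/V$, $B_{n-1}/V$ and $B_n/V$. The first two are equal to $B/V$, by
the choice of $n$. Hence \eqref{key} gives
\[
\bar Z=\bar X\subseteq\Phi(\bar Z)\,\bar Y,
\]
and therefore $\bar Y=\bar Z$. This says that $B_n=B$, a contradiction.

The formula for the index follows because $V\subseteq U_{-1,0}$. If $x$
lies in a compact subgroup, then some power of $x$ normalizes $U$, and so
$U_{0,n}=U_{-1,n}$ for large $n$.
\end{proof}

To see when the test succeeds, put
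\[
U_+=\bigcap_{i\ge0}x^iUx^{-i}\qquad\text{and}\qquad
U_-=\bigcap_{i\le0}x^iUx^{-i}.
\]

\begin{defn}
We say that $x$ is \emph{stable} for $U$ if each of $U_+$ and $U_-$ is
topologically generated by $U_+\cap U_-$ together with finitely many
elements.
\end{defn}

\begin{prop}\label{stable}
If $x$ is stable for $U$, then for all large $k$, and every $V$ as above,
\eqref{pause} and \eqref{phi} hold for all large $m$.
\end{prop}

\begin{proof}
By stability, $\Phi(U_+)(U_+\cap U_-)$ is open in $U_+$. The compact groups
$U_+\cap U_{1-k,0}$ decrease to $U_+\cap U_-$, so for large $k$
\[
U_+\cap U_{1-k,0}\subseteq\Phi(U_+)(U_+\cap U_-)
\subseteq\Phi(U_+)(U_+\cap U_{-k,0}).
\]
For large $m$ we have $A_m=U_+V$, and multiplying by $V$ gives the first
line of \eqref{phi}. The argument for $B$ is the same.
\end{proof}

Willis's scale function is given by M\"oller's formula
$s_G(x)=\lim_nL_U(x^n)^{1/n}$ \cite{moller}. Willis \cite{wil94} showed
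that it is locally constant on a fixed group. At stable elements we can let
the group vary as well.

\begin{cor}\label{open}
Let $G$ be a closed subgroup of $\Aut T$ whose local actions are
$q$-groups. Let $x\in G$ be hyperbolic, let $v$ be a vertex of its axis,
and suppose that $x$ is stable for $G_v$. Then there is a ball $\Omega$
centered at $v$ with the following property. If $G'$ is another closed
subgroup whose local actions are $q$-groups, if $G'_v$ and $G_v$ induce the
same group on $\Omega$, and if $x'\in G'$ agrees with $x$ on $\Omega$, then
\[
s_{G'}(x')=s_G(x).
\]
\end{cor}

\begin{proof}
Take $U=G_v$, which is pro-$q$. Choose $k$, $V$ and $m$ by
Proposition~\ref{stable}, with $V$ the pointwise stabilizer in $G$ of a
ball about $v$ containing $x^{\pm k}v$. The conditions \eqref{pause} and
\eqref{phi}, and the index $d=[B:B\cap U_{0,1}]$, depend only on the
vertices $x^iv$ for $|i|\le m+k$ and on the action of $U$ on a ball
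containing these vertices and the ball defining $V$. For large $\Omega$
they are therefore the same for $G'$ and $x'$, and $x'$ is hyperbolic with
$v$ on its axis.

An automorphism of a tree which fixes two vertices fixes the path between
them, so $L_U(x^n)=[U:U_{0,n}]$. Theorem~\ref{closing}, applied to $x\inv$,
gives
\[
L_U(x^{n+1})/L_U(x^n)=[U_{-n,0}:U_{-n,1}]=d\qquad\text{for }n\ge m.
\]
Hence $s_G(x)=d$, and likewise $s_{G'}(x')=d$.
\end{proof}

\begin{qs}\
\begin{enumerate}
\item Does every non-compact, compactly generated tame group contain a
stable element of scale greater than $1$? A positive answer would solve
Willis's problem for tame groups.
\item In a finitely generated tree pair with tame completion, are the
finite $r$-subgroups of bounded order for primes $r\ne q$? If so, the proof
of Theorem~\ref{burnside} would show that all $r$-subgroups are finite.
\end{enumerate}
\end{qs}

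\section{Examples}\label{s:ex}

\begin{ex}
The completion of $(\PSL(2,\Z[1/q]),\PSL(2,\Z))$ is $G=\PSL(2,\Q_q)$, as in
\cite{klq}. Its proper open subgroups are compact, by a theorem of Tits
\cite{prasad}, so it is tame. We may take $S$ to consist of the integral
matrices which are upper unitriangular modulo $q$. Then $N_G(S)$ is the
Iwahori subgroup of the last example of \cite{klq}. In Theorem~\ref{levi}
we may take for $D$ the first congruence subgroup, and
$N_G(D)/D=\PSL(2,\F_q)$.
\end{ex}

\begin{ex}
The infinite dihedral group is discrete, hence locally pro-$2$. It
satisfies (T2) but not (T1), and it has two conjugacy classes of maximal
finite $2$-subgroups.

The affine group $\Q_q\rtimes\Q_q^\times$ satisfies (T1) but not (T2). To
check (T1), suppose that $(b,u)$ normalizes a compact open subgroup $D$.
Then $u$ preserves $D\cap\Q_q$, so it is a unit. Also $D$ contains some
$(0,a)$ with $a\ne1$, hence contains the translation by $(1-a)b$, and this
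bounds $b$. The group maps onto $\Z$, so Theorem~\ref{frattini} fails
for it.
\end{ex}

\begin{ex}
It matters that only one prime is involved locally. Orient the $6$-regular
tree so that three edges enter each vertex and three leave it, and let $G$
be the group of automorphisms preserving the orientation. This group is
unimodular, so its compact subgroups have bounded measure. Each compact
open subgroup fixes a non-empty finite subtree and nothing more, so its
normalizer is compact. Nevertheless the height function of the orientation
gives a homomorphism of $G$ onto $\Z$.
\end{ex}

\begin{ex}
Caprace and Vast \cite{cv1} describe an irreducible vertex-transitive
lattice in a product of two $4$-regular trees, both of whose local actions
are $2$-groups. By Corollary~\ref{product}, each projection of this
lattice, or of any other with these properties, contains an infinite
locally finite $2$-group. For ascending chains of lattices coming from
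affine groups over function fields, see \cite{cv2}.
\end{ex}

\begin{ex}\label{ex:lamp}
Let $K=\F_q((t))$ and $R=\F_q[[t]]$, and let $a\in K^\times$ act on $K^2$
by $(a,a\inv)$. In $K^2\rtimes K^\times$ take $U=R^2\rtimes(1+tR)$ and
$x=t$. Each of $U_\pm$ is generated by $U_+\cap U_-=1+tR$ and one further
element, so $x$ is stable.

In the subgroup $K^2\rtimes\langle t\rangle$, with $U=R^2$, the same
element is not stable, and it can be imitated by elements of finite order.
Let $x$ be the shift in the finite group
$\F_q^{\Z/2M\Z}\rtimes\Z/2M\Z$. Let $U$ and $V$ consist of the vectors
supported in $[1,M]$ and in $[k+1,M-k]$, respectively. Then $A_n$ and $B_n$
are constant for $k\le n\le M-k$, and they drop afterwards. So
Theorem~\ref{closing} is false without \eqref{phi}, however long the pause
in \eqref{pause} may be.
\end{ex}

\end{document}
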